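\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Constrained Bayesian Persuasion with Many States of Nature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In constrained Bayesian persuasion, Receiver's posterior beliefs must obey restrictions that hold in expectation (ex ante) or after every signal (ex post). Babichenko, Talgam-Cohen and Zabarnyi gave an additive FPTAS for this problem when the number $k$ of states of nature is constant. We extend their theorem to arbitrary $k$. The running time is governed by two other parameters: the number $r$ of linear features of the posterior through which the instance is non-convex, and a bound $I$ on the information that a valid scheme reveals. Our algorithm is polynomial in the input length and in $\binom{r+T}{r}$, where $T=\lceil\min\{I,r\}/\epsilon^2\rceil$. It is therefore an FPTAS for constant $r$, a PTAS under a constant Kullback--Leibler (KL) budget, and a quasi-polynomial scheme in general. A query lower bound shows that this dependence is optimal up to the constant in the exponent. Ex ante KL and norm constraints are met exactly, with no regularity condition, and so are their ex post versions when Sender's utility is Lipschitz. Under a single KL constraint, samples from the prior suffice and the running time does not depend on $k$.

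We also settle the question, left open by the same authors, of the worst ratio between Sender's optimal utilities under $m$ convex ex ante constraints and under their ex post counterparts. We find its exact value for every $k$, $m$ and relaxed Jensen parameter $M$. The previous bound was $M^m$; the true ratio grows at most linearly in $m$, and equals $\min\{k,m+1\}$ for $M=2$, the parameter of ad auctions.
\end{abstract}

\section{Introduction}
An advertising platform knows more about a web user than the advertisers do, and what it tells them shapes their bids. In the Bayesian persuasion model of Kamenica and Gentzkow~\cite{KG}, the platform is \emph{Sender}, the advertisers are \emph{Receiver}, and the user's profile is the \emph{state of nature}. Sender commits to a \emph{signaling scheme}, which turns Receiver's prior into a random posterior.

Privacy and fairness limit which schemes may be used. Babichenko, Talgam-Cohen and Zabarnyi~\cite{BTZ} model such limits by bounding functions of the posterior, either in expectation or for each signal. Their main algorithm places a grid on the set of posteriors, so its running time is exponential in the number of states. In their auction application, that number is itself exponential in the number of bidders.

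\subsection{Our Contribution}
We identify the parameters that control the cost of approximation when there are many states, and we determine how much Sender can lose when ex ante constraints are enforced ex post.

{\bf Our results and paper organization.} Let $k$ be the number of states and $m$ the number of constraints. Section~\ref{sec:model} describes the model. Each constraint function is a convex function plus a Lipschitz function of $r$ linear features of the posterior. Sender's utility has a similar form, and may also be discontinuous. Taking $r=k$ recovers the instances treated in~\cite{BTZ}.

Section~\ref{sec:comp} contains our main result, Theorem~\ref{thm:main}: an additive approximation scheme that is polynomial in $k$ and in one binomial coefficient, which depends on $r$, the accuracy and the information budget. It contains the bi-criteria and single-criteria theorems of~\cite{BTZ}. For convex constraints, the dependence on the margin in the regularity condition is only logarithmic. The theorem also gives exactly valid schemes under convex ex post constraints such as KL divergence, a direction proposed in~\cite[Section~6]{BTZ}. Theorem~\ref{thm:sample} removes the dependence on $k$ under a single KL constraint. Theorem~\ref{thm:lower} shows that the binomial coefficient is unavoidable, and Proposition~\ref{prop:hard} shows that one concave entropy constraint rules out an FPTAS for large $k$.

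Section~\ref{sec:gap} finds the exact worst-case gap between ex ante and ex post constraints (Theorem~\ref{thm:gap}). Subsection~\ref{sub:app} applies the results to ad auctions and zero-sum games.

{\bf Technical challenges.} Earlier algorithms round a scheme by \emph{splitting} each posterior among grid points or sparse distributions. Splitting reveals more information, so it can break a privacy constraint. We round by \emph{pooling}, which can only help a convex constraint. We discretize only the features and leave the posteriors as variables of a convex program. It then suffices to approximate the features on average, and an information budget allows this with few points. For the gap, the loss of $M^m$ in~\cite{BTZ} comes from treating the constraints one at a time. We treat them together, and pool at most $m+1$ posteriors at once.

\subsection{Related Work}
Doval and Skreta~\cite{DS} bound the number of signals needed under ex ante constraints. Pan, Wu, Xu and Zheng~\cite{PWXZ} study persuasion under differential privacy. We know of no earlier improvement to the approximation theorems or the gap theorem of~\cite{BTZ}.

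Apart from~\cite{BTZ}, the closest works are these. (a)~Cheng et al.~\cite{Cheng} treat unconstrained signaling with objectives that are Lipschitz in the sup norm of linear features. They obtain a quasi-polynomial scheme, and a PTAS for noise-stable objectives. Our PTAS assumes an information budget in place of noise stability. (b)~Gan, Han, Wu and Xu~\cite{GHWX} solve persuasion with finitely many actions and a convex information cost in polynomial time. Our case $r=0$ is a constrained counterpart of that result. (c)~Dughmi, Immorlica and Roth~\cite{DIR} compress signals using multiplicative weights, a method also used in private data release~\cite{HR}. Lemma~\ref{lem:anchors} is this argument, started from the prior so that the number of updates is controlled by the KL divergence. (d)~Theorem~\ref{thm:sample} uses the device of Dughmi and Xu~\cite{DX} of hiding the true state among samples. What we add is that KL constraints survive it exactly. (e)~Dilworth, Howard and Roberts~\cite{DHR} find the sharp constant in Jensen's inequality for additively approximately midpoint-convex functions. Lemma~\ref{lem:jensen} is a multiplicative relative of their bound.

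\section{Our Model}\label{sec:model}
\subsection{Bayesian Persuasion Preliminaries}
Let $\Omega$ be a set of $k$ states, with a prior $p\in\Delta(\Omega)$ of full support. A \emph{signaling scheme} $\Sigma$ is a distribution over posteriors $q\in\Delta(\Omega)$ whose mean is $p$. Write $E[\Sigma,f]:=\E_{q\sim\Sigma}f(q)$. Receiver's behaviour is summarized by Sender's upper semi-continuous utility $u_s(q)$, and Sender maximizes $E[\Sigma,u_s]$.

Let $D(q\|p):=\sum_\omega q[\omega]\ln(q[\omega]/p[\omega])$. The \emph{information} of $\Sigma$ is $\E_{q\sim\Sigma}D(q\|p)$. It is the mutual information between the state and the signal, so it is at most $\ln k$.

For $x\in\R_{\ge0}^\Omega$, put $|x|:=\sum_\omega x[\omega]$ and $\tilde f(x):=|x|f(x/|x|)$, with $\tilde f(0):=0$. If $f$ is continuous and convex (or concave), then so is $\tilde f$. Nonnegative vectors $(x_t)$ summing to $p$ describe the scheme that, in state $\omega$, sends signal $t$ with probability $x_t[\omega]/p[\omega]$. This signal has probability $|x_t|$ and posterior $x_t/|x_t|$, so the expectation of $f$ is $\sum_t\tilde f(x_t)$.

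\subsection{Ex Ante and Ex Post Constraints}
A continuous $f:\Delta(\Omega)\to\R$ and a number $c$ specify the \emph{ex ante} constraint $E[\Sigma,f]\le c$. They also specify the \emph{corresponding ex post} constraint, that $f(q)\le c$ on the support of $\Sigma$. The constraint is \emph{convex} if $f$ is. A scheme is \emph{valid} if it meets all the constraints, and \emph{$\epsilon$-optimal} if no valid scheme exceeds its utility by more than $\epsilon$.

An ex post constraint is equivalent to the ex ante constraint specified by $\max\{f,c\}$ and $c$. The latter never holds strictly, so the single-criteria theorem of~\cite{BTZ}, which assumes strict feasibility, does not apply to it.

\subsection{Features of the Posterior}
Fix $r\ge0$ and a map $\phi:\Omega\to[-1,1]^r$, and let $\phi(q):=\sum_\omega q[\omega]\phi(\omega)$. Throughout, $\|\cdot\|$ is the sup norm.

\begin{assumption}[The instance is non-convex through $r$ features and $N$ pieces]\label{as:main}
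There are polytopes $P_1,\dots,P_N\subseteq\Delta(\Omega)$, with $p\in P_1$, such that
\[
u_s(q)=g_0(\phi(q))+\max\{v_j(q):q\in P_j\},\qquad f_i(q)=g_i(\phi(q))+h_i(q)\quad(1\le i\le m),
\]
where $f_i$ and $c_i$ specify the $i$-th constraint. Each $g_i:[-1,1]^r\to\R$ is $L$-Lipschitz, each $v_j$ is continuous and concave, and each $h_i$ is continuous and convex. All $g_i,v_j,h_i$ are at most $B$ in absolute value, and $L,B\ge1$. Posteriors outside $\bigcup_jP_j$, if there are any, are forbidden.
\end{assumption}

For example, a Receiver with $N$ actions needs no features: $P_j$ is the region where action $j$ is a best response, and $v_j$ is linear. Convex constraints need no features either, and need not be Lipschitz.

The prior, the features, the inequalities defining the $P_j$ and all numerical parameters are rational. Their total binary length is denoted by $\ell$. Thus $\ell$ accounts for $k,m,N,r$ and for $\log(1/\epsilon)$. The input indicates which $g_i$ are identically zero. The functions are given by oracles that evaluate them at rational points to any requested number of bits.

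\section{Computational Aspects}\label{sec:comp}
Unless stated otherwise, constraints in this section are ex ante. We begin with the main special cases of our results.

\begin{corollary}[of Theorem~\ref{thm:main}]\label{cor:main}
Suppose that Assumption~\ref{as:main} holds with $L=O(1)$, and that a valid scheme exists. For $\epsilon\in(0,1]$, an $\epsilon$-optimal scheme that violates each constraint by at most $\epsilon$ can be computed in time:
\begin{enumerate}
\item $\poly(\ell)\cdot(2/\epsilon)^{O(r)}$, an FPTAS for constant $r$ and arbitrary $k$.
\item $\poly(\ell)\cdot(r+1)^{O(\lceil c/\epsilon^2\rceil)}$, if one of the constraints bounds $D(q\|p)$ by $c>0$. For constant $c$, this is a PTAS for arbitrary $r$ and $k$.
\item $\poly(\ell)\cdot(r+1)^{O(\log k/\epsilon^2)}$ in all cases.
\end{enumerate}
Constraints that bound a norm of $q-p$, or the KL divergence of $q$ from $p$ on a partition of $\Omega$, are met exactly, with no regularity condition. If $N=1$, they may be imposed ex post.
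\end{corollary}

\subsection{Approximation for Any Number of States}
Let $I>0$ be a given upper bound on the information of every valid scheme. For $\epsilon\in(0,1]$ define
\[
T:=\left\lceil \frac{L^2\min\{I,r\}}{\epsilon^2}\right\rceil,\qquad C:=\binom{r+T}{r}.
\]
Call the $i$-th constraint \emph{$\gamma$-regular} if $g_i\equiv0$ and $h_i(p)\le c_i-\gamma$. By Jensen's inequality, a convex ex ante constraint can be satisfied strictly exactly when $h_i(p)<c_i$.

\begin{theorem}[An additive approximation scheme for arbitrary $k$]\label{thm:main}
Suppose that Assumption~\ref{as:main} holds and that a valid scheme exists. Let $\epsilon,\gamma\in(0,1]$ be given.
\begin{enumerate}
\item In time $\poly(\ell,C)$, evaluating the $g_i$ at only $C^{O(1)}$ points, one can compute an $\epsilon$-optimal scheme that violates each constraint by at most $\epsilon$.
\item This scheme meets every $\gamma$-regular constraint exactly. If $N=1$, any of the $\gamma$-regular constraints may be ex post.
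\item If all constraints are ex ante and some scheme has $E[\Sigma,f_i]\le c_i-\gamma$ for all $i$, then a valid $\epsilon$-optimal scheme can be computed within the bounds of part~1, with $\epsilon$ replaced by $\epsilon\gamma/(8B)$.
\end{enumerate}
\end{theorem}

In part~2, the margin $\gamma$ enters the running time only through its binary length.

\begin{remark}\label{rem:contains}
For constant $k$, take $r=k$ and $\phi(q)=q$, and extend functions from the simplex to the cube by Euclidean projection. An upper semi-continuous piecewise constant utility is the maximum of its values over the closed pieces containing $q$. The entropy-type and continuous functions of~\cite{BTZ} are replaced by Lipschitz approximations, as in Appendix~C of that paper. Parts~1 and~3 then give its Theorems~4.6 and~4.8.
\end{remark}

\subsection{Sample Access to the Prior}
When $\Omega$ is too large to list, we implement a scheme by an algorithm that receives the realized state and produces a signal.

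\begin{theorem}[A running time independent of $k$]\label{thm:sample}
Let $u_s=g_0\circ\phi$ with $g_0$ being $L$-Lipschitz. Let the only constraint be the ex ante or the ex post constraint specified by $D(\cdot\|p)$ and $c>0$, and define $C$ using $I=c$. There is a randomized algorithm that receives the feature vector of the realized state, draws independent samples of $\phi(\omega)$ with $\omega\sim p$, and outputs a signal. The scheme it implements is valid and $\epsilon$-optimal. Its expected running time is polynomial in $C$, $L/\epsilon$, and the binary lengths of the parameters and of one feature vector.
\end{theorem}

The proof is in Appendix~\ref{app:sample}.

\subsection{Lower Bounds}
The quantity $C$ is the right one, in every regime of $r$, $I$ and $\epsilon$ covered by the next theorem.

\begin{theorem}[A matching query lower bound]\label{thm:lower}
Let $L=1$, $\epsilon\le1/8$ and $64\epsilon^2\le I\le r$. Take $\Omega=\{-1,1\}^r$ with the uniform prior, $\phi(\omega)=\omega$, and the single constraint, ex ante or ex post, specified by $D(\cdot\|p)$ and $I$. Suppose that for every $1$-Lipschitz $g_0$, a randomized algorithm outputs an $\epsilon$-optimal scheme for $u_s=g_0\circ\phi$ with probability at least $2/3$. Then it makes at least $\frac23C^{1/512}-1$ queries to $g_0$ in the worst case, even if its output may violate the constraint.
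\end{theorem}

Nor can the $h_i$ be allowed to be concave. The following constraint is the model of limited attention in~\cite{BTZ}.

\begin{proposition}\label{prop:hard}
Unless $\mathrm{P}=\mathrm{NP}$, there is no additive bi-criteria FPTAS for arbitrary $k$ when $u_s$ is the indicator of a polytope and the single ex ante constraint bounds the entropy of the posterior from above.
\end{proposition}

Both results are proved in Appendix~\ref{app:lower}. Finally, regularity cannot be dropped for general convex constraints. For $k=3$, take $h(q)=\big|(q[1]-p[1])-\sqrt2\,(q[2]-p[2])\big|$ and $c=0$. Informative valid schemes exist, but none of them has rational posteriors.

\subsection{Proofs of the Computational Results}
The proof of Theorem~\ref{thm:main} has three steps. We choose a small set $Z$ of \emph{anchors} in the feature space, write a convex program with one signal for each piece and anchor, and solve it without violating the regular constraints.

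From $\binom{r+T}{r}=\prod_{i=1}^r(1+T/i)$ and symmetry in $r$ and $T$, every integer $a\ge1$ satisfies
\begin{equation}\label{eq:binom}
\binom{r+aT}{r}\le\binom{r+T}{r}^a,\qquad\binom{ar+T}{T}\le\binom{r+T}{r}^a.
\end{equation}
For a finite $Z\subseteq[-1,1]^r$, define $d(\Sigma,Z):=\E_{q\sim\Sigma}\min_{z\in Z}\|\phi(q)-z\|$.

\begin{lemma}\label{lem:anchors}
Let $\eta\in(0,1]$, $I>0$ and $\tau:=\lceil\min\{I,r\}/\eta^2\rceil$. In time polynomial in $\binom{r+\tau}{r}$ and the input length, one can compute a rational set $Z\subseteq[-1,1]^r$ with $|Z|\le\binom{r+\tau}{r}^2$, such that $d(\Sigma,Z)\le2\eta$ for every scheme $\Sigma$ of information at most $I$.
\end{lemma}

\begin{proof}
If $I\ge r$, divide the cube into $\lceil1/\eta\rceil^r$ equal cubes and take their centres. Every point is within $\eta$ of a centre, and $\lceil1/\eta\rceil^r\le(1+\eta^{-2})^r\le\binom{r+\tau}{r}$.

Let $I<r$. For $\theta\in\R^r$, let $p_\theta[\omega]$ be proportional to $p[\omega]e^{\langle\theta,\phi(\omega)\rangle}$. Consider the points $\phi(p_{\eta y})$, where $y\in\Z^r$ and $\sum_i|y_i|\le\tau$. Separating the positive and negative parts of $y$ shows that there are at most $\binom{2r+\tau}{\tau}\le\binom{r+\tau}{r}^2$ of them. Let $Z$ consist of rational approximations to these points within $\eta/2$. The exponents are at most $\tau$ in absolute value, so this takes the stated time.

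Fix $q$, and let $a$ be the distance from $\phi(q)$ to the nearest of the exact points. Define
\[
\Psi(\theta):=\langle\theta,\phi(q)\rangle-\ln\sum_\omega p[\omega]e^{\langle\theta,\phi(\omega)\rangle}=D(q\|p)-D(q\|p_\theta).
\]
Then $\Psi(0)=0$, $\Psi\le D(q\|p)$ and $\nabla\Psi(\theta)=\phi(q)-\phi(p_\theta)$. Also, $\partial_i^2\Psi=-\mathrm{Var}_{p_\theta}(\phi_i)\ge-1$. Start at $\theta=0$ and take $\tau$ steps. In each step, move by $\eta$ along a coordinate where $\nabla\Psi$ is largest in absolute value, in the direction of its sign. At every point visited, $\|\nabla\Psi\|\ge a$, so each step raises $\Psi$ by at least $\eta a-\eta^2/2$. Hence
\[
a\le\frac\eta2+\frac{D(q\|p)}{\eta\tau}.
\]
The expectation of the right-hand side under $\Sigma$ is at most $3\eta/2$. Rounding adds at most $\eta/2$.
\end{proof}

Now fix any finite $Z\subseteq[-1,1]^r$ and any $\rho\ge0$. Let $L_i:=0$ if $g_i\equiv0$, and $L_i:=L$ otherwise. Define
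\[
u_{j,z}(q):=v_j(q)+g_0(z)-L\|\phi(q)-z\|,\qquad f_{i,z}(q):=h_i(q)+g_i(z)+L_i\|\phi(q)-z\|.
\]
The former functions are concave and the latter are convex. Let $X$ be the polytope of all families $x=(x_{j,z})_{j\le N,z\in Z}$ such that $x_{j,z}$ lies in the cone generated by $P_j$ and $\sum_{j,z}x_{j,z}=p$. Each $x\in X$ describes a scheme $\Sigma_x$. Put
\[
U(x):=\sum_{j,z}\tilde u_{j,z}(x_{j,z}),\qquad F_i(x):=\sum_{j,z}\tilde f_{i,z}(x_{j,z}).
\]
Our convex program is
\begin{equation}\label{eq:program}
\begin{aligned}
\max_{x\in X}\quad&U(x)\\
\text{s.t.}\quad&F_i(x)-c_i-2L_i\rho\le0&&\text{for each ex ante constraint }i,\\
&\tilde h_i(x_{1,z})-c_i|x_{1,z}|\le0&&\text{for each ex post constraint }i\text{ and }z\in Z.
\end{aligned}
\end{equation}
The last line is used only when $N=1$ and $g_i\equiv0$. It says exactly that $\Sigma_x$ meets the ex post constraint.

\begin{lemma}\label{lem:program}
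\begin{enumerate}
\item Every $x\in X$ has $E[\Sigma_x,u_s]\ge U(x)$ and $E[\Sigma_x,f_i]\le F_i(x)$.
\item If $\Sigma$ is valid and $d(\Sigma,Z)\le\rho$, then \eqref{eq:program} has a feasible point $x$ with $U(x)\ge E[\Sigma,u_s]-2L\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Lipschitz property gives $u_{j,z}\le u_s$ on $P_j$, and $f_{i,z}\ge f_i$ everywhere. This proves part~1.

For part~2, label each posterior $q$ by $(j,z)$, where $j$ attains the maximum in $u_s(q)$ and $z$ is an anchor nearest to $\phi(q)$. Break ties in a fixed order. A posterior with this label satisfies
\[
u_{j,z}(q)\ge u_s(q)-2L\|\phi(q)-z\|,\qquad f_{i,z}(q)\le f_i(q)+2L_i\|\phi(q)-z\|.
\]
Pool the posteriors with the same label, setting $x_{j,z}:=\E_{q\sim\Sigma}[q\cdot\mathbf 1\{q\text{ has label }(j,z)\}]$. The pieces are closed and convex, so $x\in X$. Jensen's inequality within each label gives $U(x)\ge E[\Sigma,u_s]-2L\rho$ and $F_i(x)\le E[\Sigma,f_i]+2L_i\rho$. It also shows that pooling preserves convex ex post constraints.
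\end{proof}

We use the following form of the Yudin--Nemirovskii theorem~\cite[Section~4.3]{GLS}.

\begin{fact}[Convex minimization with an evaluation oracle]\label{fact:convex}
Let $X$ be a nonempty polytope given by rational inequalities, and let $F:X\to[-R,R]$ be a continuous convex function given by an evaluation oracle. A rational $x\in X$ with $F(x)\le\min_XF+\delta$ can be computed in time polynomial in the binary lengths of $X$, $R$ and $\delta$.\footnote{To obtain this form, use linear programming to pass to the affine hull of $X$ and to find a ball inside $X$. The set $\{(x,t):x\in X,\ F(x)\le t\le3R\}$ is then a convex body with known inner and outer balls and a weak membership oracle, so $t$ can be weakly minimized over it. Moving the result slightly towards the centre of the inner ball places it inside the body.}
\end{fact}

\begin{lemma}\label{lem:solve}
Suppose that \eqref{eq:program} is feasible, with value $V$, and let $\alpha\in(0,1]$. In time polynomial in $|Z|$ and the binary length of the data, one can find $x\in X$ with $U(x)\ge V-\alpha$ that violates each inequality of \eqref{eq:program} by at most $\alpha$, and satisfies those arising from $\gamma$-regular constraints.
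\end{lemma}

\begin{proof}
Let $G$ range over the left-hand sides of the inequalities. Take $R\ge1$, of polynomial binary length, bounding $|U|$ and every $|G|$ on $X$. Set $\lambda:=\alpha/(4R)$ and $\delta:=\lambda\gamma/|Z|$. Use Fact~\ref{fact:convex} to minimize
\[
-U+\frac{2R+1}{\delta}\max\{0,\max_GG\}
\]
within $\delta$. The minimum is at most $-V$. Hence the result $x'$ has $U(x')\ge V-\delta$, and $G(x')\le\delta$ for every $G$.

Let $x^0\in X$ be given by $x^0_{1,z}:=p/|Z|$, with all other vectors zero. This point reveals nothing. Return $x:=(1-\lambda)x'+\lambda x^0$. Concavity gives $U(x)\ge V-\delta-2R\lambda\ge V-\alpha$, and convexity gives $G(x)\le\delta+R\lambda\le\alpha$. If $G$ arises from a $\gamma$-regular constraint, ex ante or ex post, then $G(x^0)\le-\gamma/|Z|$. In that case $G(x)\le\delta-\lambda\gamma/|Z|=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
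Apply Lemma~\ref{lem:anchors} with $\eta:=\epsilon/(8L)$. Then $\tau\le64T$, so $|Z|\le C^{O(1)}$ by \eqref{eq:binom}. The $g_i$ are needed only on $Z$, where we evaluate them once, to polynomially many bits. Set $\rho:=2\eta$, so that $2L\rho=\epsilon/2$. By Lemma~\ref{lem:program}, the program is feasible and $V\ge E[\Sigma,u_s]-\epsilon/2$ for every valid $\Sigma$. Apply Lemma~\ref{lem:solve} with $\alpha:=\epsilon/2$, and return $\Sigma_x$. Part~1 of Lemma~\ref{lem:program} shows that $\Sigma_x$ is $\epsilon$-optimal and violates each constraint by at most $\epsilon$. A $\gamma$-regular constraint has $L_i=0$, so it is met exactly. This proves parts~1 and~2.

For part~3, let $\beta:=\epsilon/(8B)$. Mix any valid scheme with the scheme of slack $\gamma$, giving the latter weight $\beta$. The mixture has slack $\beta\gamma$, and loses at most $4B\beta=\epsilon/2$ in utility. Now apply part~1 to the thresholds $c_i-\beta\gamma$, with accuracy $\beta\gamma\le\epsilon/2$.
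\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For the first bound, use $C\le(e(1+\lceil L^2/\epsilon^2\rceil))^r$. For the other two, use $C\le(r+1)^T$, with $I=c$ or $I=O(\log k)$. Norm and KL constraints are convex and have $h_i(p)=0$. If $c_i>0$, such a constraint is $\gamma$-regular for any $\gamma\le c_i$. If $c_i=0$, it says that every posterior agrees with $p$, on $\Omega$ or on the partition. We then delete the constraint and add these linear equations to every $P_j$.
\end{proof}

\section{Ex Ante vs.\ Ex Post Constraints}\label{sec:gap}
In this section, Assumption~\ref{as:main} is not needed, and $u_s$ is any nonnegative upper semi-continuous function on $\Delta(\Omega)$. We use the relaxed Jensen condition of~\cite{BTZ}.

\begin{assumption}[Parameterized by $M\ge1$]\label{as:jensen}
For all posteriors $q,q'$ and all $\lambda\in[0,1]$,
\[
\lambda u_s(q)+(1-\lambda)u_s(q')\le M\,u_s(\lambda q+(1-\lambda)q').
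\]
\end{assumption}

Under this condition, \cite[Theorem~5.3]{BTZ} bounds the gap for $m$ convex constraints by $M^m$. That paper proves tightness for $m=1$, gives an example with gap $m+1$ for $M=2$, and asks whether the bound is tight in general. For $n\ge1$ and $d:=\lfloor\log_2n\rfloor$, define
\[
\Gamma_M(n):=\begin{cases}
\dfrac{nM^{d+1}}{M(2^{d+1}-n)+2(n-2^d)},&1\le M\le2,\\[3mm]
\dfrac{(M-1)n}{1+(M-2)M^{1-n}},&M\ge2.
\end{cases}
\]
In particular, $\Gamma_M(2)=M$ and $\Gamma_2(n)=n$. For $M\le2$, the value lies within a factor $2$ of $n^{\log_2M}$. For $M\ge2$, it lies between $n$ and $(M-1)n$.

\begin{theorem}[The exact gap between ex ante and ex post constraints]\label{thm:gap}
Fix $k$, $m$ and $M\ge1$, and let $n:=\min\{k,m+1\}$.
\begin{enumerate}
\item Suppose that $u_s$ satisfies Assumption~\ref{as:jensen} and that $\Sigma$ meets $m$ convex ex ante constraints. Then some $\Sigma'$ meets the corresponding ex post constraints and has $E[\Sigma',u_s]\ge E[\Sigma,u_s]/\Gamma_M(n)$.
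\item There is such an instance, with linear constraints and a convex piecewise linear $u_s$, in which the ratio of the two optimal utilities is exactly $\Gamma_M(n)$.
\end{enumerate}
\end{theorem}

For part~1, we write $\Sigma$ as a mixture of distributions on at most $m+1$ posteriors, each meeting all the constraints on average, and pool each of these into a single posterior. The next lemma bounds the cost of pooling.

\begin{lemma}\label{lem:jensen}
Let $s_M(n)$ be the maximum of $\sum_{i=1}^nM^{-d_i}$ over full binary trees with $n$ leaves, where $d_1,\dots,d_n$ are the depths of the leaves. Then $\Gamma_M(n)=n/s_M(n)$. Under Assumption~\ref{as:jensen}, every convex combination of at most $n$ posteriors satisfies
\[
\sum_t\lambda_tu_s(q_t)\le\Gamma_M(n)\,u_s\Big(\sum_t\lambda_tq_t\Big).
\]
\end{lemma}

We also use the result of~\cite{DS}, in the form of~\cite[Fact~3.1]{BTZ}: if $m\ge0$ ex ante constraints admit a valid scheme, then they admit an optimal valid scheme with at most $k+m$ posteriors.

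\begin{proof}[Proof of Theorem~\ref{thm:gap}, part 1]
Suppose first that $n=k$. An optimal unconstrained scheme has at most $k$ posteriors, so Lemma~\ref{lem:jensen} gives $E[\Sigma,u_s]\le\Gamma_M(k)u_s(p)$. By convexity, $f_i(p)\le E[\Sigma,f_i]\le c_i$ for all $i$. Hence we can let $\Sigma'$ reveal nothing.

Suppose now that $n=m+1$. We may assume that $\Sigma$ has finitely many posteriors $q_t$, with probabilities $w_t$. The vector $w$ lies in the polytope
\[
\Big\{\lambda\ge0:\ \sum_t\lambda_t=1,\ \ \sum_t\lambda_tf_i(q_t)\le c_i\text{ for }1\le i\le m\Big\}.
\]
Each vertex of this polytope has at most $m+1$ nonzero coordinates. Write $w=\sum_\lambda\alpha_\lambda\lambda$ as a convex combination of vertices. Let $\Sigma'$ induce the posterior $q^\lambda:=\sum_t\lambda_tq_t$ with probability $\alpha_\lambda$. Its mean is $p$, and convexity gives $f_i(q^\lambda)\le c_i$ for all $i$ and $\lambda$. Lemma~\ref{lem:jensen} gives $\Gamma_M(n)u_s(q^\lambda)\ge\sum_t\lambda_tu_s(q_t)$. Averaging over $\lambda$ completes the proof.
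\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:jensen}]
Assumption~\ref{as:jensen} is equivalent to $\tilde u_s(x)+\tilde u_s(y)\le M\tilde u_s(x+y)$ for all $x,y\in\R^\Omega_{\ge0}$. Put $x_t:=\lambda_tq_t$, adding zero vectors until there are $n$ of them. Place these vectors at the leaves of a maximizing tree, with $x_t$ at leaf $\pi(t)$. Induction on the tree gives
\[
\tilde u_s\Big(\sum_tx_t\Big)\ge\sum_tM^{-d_{\pi(t)}}\tilde u_s(x_t).
\]
Averaging over all permutations $\pi$ turns the right-hand side into $\frac{s_M(n)}n\sum_t\tilde u_s(x_t)$.

It remains to compute $s_M(n)$. Giving two children to a leaf of depth $j$ changes $\sum_iM^{-d_i}$ by $(2/M-1)M^{-j}$. So if $j_1\le\dots\le j_{n-1}$ are the depths of the internal nodes, then
\[
\sum_iM^{-d_i}=1+(2/M-1)\sum_{t=1}^{n-1}M^{-j_t}.
\]
We always have $\lfloor\log_2t\rfloor\le j_t\le t-1$. For $M\le2$, the sum is maximized by the balanced tree, which attains all the lower bounds. It has $2^{d+1}-n$ leaves of depth $d$ and $2(n-2^d)$ leaves of depth $d+1$. For $M\ge2$, the sum is maximized when the internal nodes form a path, which attains all the upper bounds. This gives $s_M(n)=(1+(M-2)M^{1-n})/(M-1)$. In both cases, $n/s_M(n)=\Gamma_M(n)$.
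\end{proof}

Part~2 of Theorem~\ref{thm:gap} is proved in Appendix~\ref{app:gap}.

\subsection{Applications}\label{sub:app}
{\bf Ad auctions.} We take the second-price auction of~\cite[Section~5.1]{BTZ}, which generalizes the setting of~\cite{BBX}. There are $n$ bidders and $\Omega=\{0,1\}^n$. Bidder $i$ has a private type $t_i$ and a value $v_i(\omega_i,t_i)$, which we normalize to $[0,1]$. With $\phi(\omega)=\omega$ and $z=\phi(q)$, she bids $(1-z_i)v_i(0,t_i)+z_iv_i(1,t_i)$. Expected welfare and expected revenue are expectations of order statistics of the bids, so both are $1$-Lipschitz in $z$. We extend them to $[-1,1]^n$ by clipping and, as in~\cite{BTZ}, assume that they can be evaluated.

The grid of~\cite{BTZ} has dimension $2^n-1$ here. Theorem~\ref{thm:main} handles any number of convex constraints in time $\poly(\ell)\cdot(2/\epsilon)^{O(n)}$, which is a PTAS in the size of an explicit prior. Under a single KL constraint with constant $c$, Theorem~\ref{thm:sample} gives a PTAS in the \emph{number of bidders}, with running time $(n+1)^{O(1/\epsilon^2)}$ up to factors polynomial in the binary lengths.

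Both objectives satisfy Assumption~\ref{as:jensen} with $M=2$~\cite[Appendix~D]{BTZ}. Thus enforcing $m$ convex constraints ex post costs a factor of at most $m+1$, in place of $2^m$. For the anti-discrimination constraint, the ex ante optimum asked for in~\cite[Example~5.7]{BTZ} has a closed form.

\begin{example}
Let $k\ge2$ and $b_\omega>0$. Suppose that the only constraint is $\E_{q\sim\Sigma}\min_\omega b_\omega q[\omega]\ge a$, where $a\ge0$, and that it is feasible. Put $\beta:=(\sum_\omega1/b_\omega)^{-1}$ and $q^*[\omega]:=\beta/b_\omega$. Every posterior $q$ is a mixture of point masses and of $q^*$, with weight $\min_\omega b_\omega q[\omega]/\beta$ on $q^*$. So every valid scheme can be split into one that induces $q^*$ with probability at least $a/\beta$ and otherwise reveals the state. Any weight on $q^*$ above $a/\beta$ can be split into point masses as well, and the result is still valid. Splitting does not lower a convex utility such as welfare. It is therefore optimal to induce $q^*$ with probability exactly $a/\beta$, and to reveal the state otherwise.
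\end{example}

{\bf Zero-sum games.} The value of a zero-sum game is $1$-Lipschitz in its expected payoff matrix. Unconstrained signaling in such games has no PTAS under the planted clique conjecture~\cite{BCKS} or the exponential time hypothesis~\cite{Rub}. Taking the normalized payoffs as features, Corollary~\ref{cor:main} shows that a constant KL budget restores a PTAS.

\section{Future Work}
Three questions remain. First, when $N>1$, we handle general convex ex post constraints only through their ex ante encoding, and so only approximately. The obstacle is that a piece may meet the admissible posteriors in a single point. Second, Theorem~\ref{thm:sample} treats one KL constraint, and it would be useful to know which other constraints can be met exactly from samples. Third, Theorem~\ref{thm:lower} concerns oracle access, so particular objectives, such as auction welfare, may admit faster algorithms.

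\appendix
\section{Proof of Theorem~\ref{thm:sample}}\label{app:sample}
We solve the problem on a list of samples that contains the true state at a random position. We then show that the true posteriors meet the constraint, and that the empirical problem has almost the same value as the true one.

\begin{proof}
We bound the loss by $O(L\eta)$, and then take $\eta$ to be a small constant multiple of $\epsilon/L$. Suppose that $c\le\eta^2$. By Pinsker's inequality, every valid scheme has $\E\|\phi(q)-\phi(p)\|\le\sqrt{2c}$, so revealing nothing suffices. Assume from now on that $c>\eta^2$.

Let $n=C^{O(1)}$ be the bound on $|Z|$ in Lemma~\ref{lem:anchors} for $\eta$ and $I=c$. It does not depend on the state space. Let $c':=(1-\eta/4)c$, so that $c-c'\ge\eta^3/4$. Let $K\ge16n^3/\eta^9$ be a sufficiently large polynomial in $n$, $r$ and $1/\eta$. A list $S=(\omega_1,\dots,\omega_K)$ defines an \emph{empirical instance}. Its states are $1,\dots,K$, its prior $\hat p$ is uniform, state $a$ has features $\phi(\omega_a)$, and its KL constraint has threshold $c'$.

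In all programs below, $N=1$, $v_1=0$ and $L_1=0$. We drop the index $j$, and note that the program does not depend on $\rho$. Both $u_s$ and $U$ take values in $[g_0(0)-3L,\,g_0(0)+L]$, an interval of length $4L$.

{\bf The algorithm.}
\begin{enumerate}
\item Sample a list $S_0$, and compute anchors $Z$ for its empirical instance by Lemma~\ref{lem:anchors}.
\item Draw $J$ uniformly from $\{1,\dots,K\}$. Form a list $S$ with the true state at position $J$ and fresh samples elsewhere.
\item Without using $J$, apply Lemma~\ref{lem:solve} to the empirical instance of $S$ with anchors $Z$ and $\alpha=\eta$. The constraint is regular, so the result $x'$ is valid for that instance. Set $x:=(1-\eta)x'+\eta x^0$, which is valid too.
\item Draw $z\in Z$ with probability $Kx_z[J]$, and send the signal $(Z,z)$.
\end{enumerate}
The running time is as claimed. The list $S$ consists of independent draws from $p$, and $S_0$, $S$ and $J$ are independent.

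{\bf Validity.} Since $Z$ is independent of the true state, we may condition on it. Write $\hat w_z:=|x_z|$ and $\hat q_z:=x_z/\hat w_z$. Signal $z$ has probability $w_z=\E_S\hat w_z\ge\eta/n$. Let $q_z$ be its true posterior, and let $\psi(\omega):=q_z[\omega]/p[\omega]$. Then $0<\psi\le1/w_z$ and $\E_p\psi=1$, so $\E_p\psi^2\le1/w_z$.

Put $\bar\psi:=\frac1K\sum_a\psi(\omega_a)$. The divergence of $\hat q_z$ from the distribution $a\mapsto\psi(\omega_a)/(K\bar\psi)$ is nonnegative. Therefore
\[
\sum_a\hat q_z[a]\ln\psi(\omega_a)\le D(\hat q_z\|\hat p)+\ln\bar\psi\le D(\hat q_z\|\hat p)+|\bar\psi-1|.
\]
Multiply by $\hat w_z\le1$ and take the expectation over $S$. Given $S$, the event that $J=a$ and $z$ is sent has probability $\hat w_z\hat q_z[a]$. So the left-hand side becomes $w_zD(q_z\|p)$, and
\begin{equation}\label{eq:leak}
w_zD(q_z\|p)\le\E_S\big[\hat w_zD(\hat q_z\|\hat p)\big]+(w_zK)^{-1/2}.
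\end{equation}
In the ex ante case, sum \eqref{eq:leak} over $z$. In the ex post case, use $D(\hat q_z\|\hat p)\le c'$ and divide by $w_z$. Either way, the constrained quantity is at most $c'+(n/\eta)^{3/2}K^{-1/2}\le c'+\eta^3/4\le c$.

{\bf Utility.} Given $Z$, the pair $(w_z,w_z\phi(q_z))$ is the expectation of $(\hat w_z,\hat w_z\phi(\hat q_z))$. The map $(w,y)\mapsto wg_0(z)-L\|y-wz\|$ is concave, and at the former pair it is at most $w_zg_0(\phi(q_z))$. Hence the true utility is at least $\E\,U(x)$. By step~3, this is at least $\E V-O(L\eta)$, where $V$ is the value of the empirical program. It remains to show that $\E V\ge E[\Sigma,u_s]-O(L\eta)$ for every valid $\Sigma$.

For the analysis only, apply Lemmas~\ref{lem:anchors} and~\ref{lem:program} to the true instance. They give a valid scheme $(y_t)$ with $n'\le n$ signals and $U(y)\ge E[\Sigma,u_s]-4L\eta$. Define a scheme $\Sigma'$ by
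\[
y'_t:=(1-\eta)y_t+\frac\eta2\Big(|y_t|+\frac1{n'}\Big)p.
\]
By concavity of $U$, its utility is at least $E[\Sigma,u_s]-8L\eta$. For $h=D(\cdot\|p)$, convexity and $h(p)=0$ give $\tilde h(y'_t)\le(1-\eta)\tilde h(y_t)$. Also $|y'_t|\ge(1-\eta/2)|y_t|$. So in both the ex ante and the ex post case, $\Sigma'$ meets the constraint with threshold $(1-\eta/2)c$. It sends signal $t$ in state $\omega$ with a probability $\pi_t(\omega)\in[\eta/(2n),1]$.

Using the same probabilities $\pi_t$ on a list $S$ defines a scheme $\Sigma_S$ for its empirical instance. Under any prior, true or empirical, signal $t$ has probability, feature mean and divergence equal to
\[
\E\pi_t,\qquad\frac{\E[\pi_t\phi]}{\E\pi_t},\qquad\frac{\E[\pi_t\ln\pi_t]}{\E\pi_t}-\ln\E\pi_t,
\]
where the expectations are over that prior. These quantities depend on at most $n(r+2)$ averages of variables bounded by $1$, and $\E\pi_t\ge\eta/(2n)$. By Chebyshev's inequality and a union bound, a polynomial $K$ ensures the following event with probability at least $1-\eta$: for both $S_0$ and $S$, all these quantities are within $\xi:=\eta^4/(12n^2)$ of their true values.

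Suppose that this event occurs. The divergences are at most $\ln(2n/\eta)$, so the constrained quantity changes by at most $3n^2\xi/\eta=\eta^3/4$. Thus $\Sigma_{S_0}$ and $\Sigma_S$ are valid for their empirical instances. Their utilities are within $L\eta$ of that of $\Sigma'$, and their values of $d(\cdot,Z)$ are within $\eta$ of $d(\Sigma',Z)$. Lemma~\ref{lem:anchors} gives $d(\Sigma_{S_0},Z)\le2\eta$, and so $d(\Sigma_S,Z)\le4\eta$. By Lemma~\ref{lem:program},
\[
V\ge E[\Sigma_S,u_s]-8L\eta\ge E[\Sigma,u_s]-17L\eta.
\]
If the event fails, we still have $V\ge E[\Sigma,u_s]-4L$. Taking expectations completes the proof.
\end{proof}

\section{Proofs of Theorem~\ref{thm:lower} and Proposition~\ref{prop:hard}}\label{app:lower}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $s:=\lfloor I/(64\epsilon^2)\rfloor\ge1$, so that $T\le128s$. We first choose a set $Y\subseteq\Z^r_{\ge0}$ with $|Y|^4\ge\binom{r+s}{r}$, whose members satisfy $\sum_iy_i^2\le s$ and $8\epsilon\|y\|\le1$.

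If $s\le r$, take all $0/1$ vectors with at most $s$ ones. Then $|Y|\ge2^s$, and $\binom{r+s}{r}=\sum_{j\le s}\binom rj\binom sj\le2^s|Y|\le|Y|^2$. If $s>r$, take $Y:=\{0,\dots,b\}^r$ with $b:=\lfloor\sqrt{s/r}\rfloor\ge1$. Then $(8\epsilon b)^2\le I/r\le1$, and $\binom{r+s}{r}\le\big(e(1+(b+1)^2)\big)^r\le(b+1)^{4r}$. In both cases, \eqref{eq:binom} gives $|Y|\ge C^{1/512}$.

For $y\in Y$, define the $1$-Lipschitz function
\[
g^y(z):=\max\Big\{0,\ 4\epsilon-\max_i\big|\,|z_i|-8\epsilon y_i\big|\Big\}.
\]
The sets $O_y:=\{z:g^y(z)>0\}$ are pairwise disjoint. Consider the scheme that reports each bit $\omega_i$ independently, and correctly with probability $(1+8\epsilon y_i)/2$. Its posteriors are product distributions with means $\pm8\epsilon y_i$. A bit with mean $\mu$ has divergence at most $\mu^2$ from the uniform bit. So every posterior has $D(q\|p)\le64\epsilon^2s\le I$, and the scheme is valid. It earns $4\epsilon$, the maximum of $g^y$. Hence any $\epsilon$-optimal scheme for $g^y$ has $\phi(q)\in O_y$ with probability at least $3/4$.

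Suppose that the algorithm makes at most $Q$ queries. Fix its randomness, and run it with every answer equal to $0$. Its queries meet at most $Q$ of the sets $O_y$, and its output gives probability at least $3/4$ to at most one of them. For every other $y$, the run on $g^y$ is identical and fails. Averaging over the randomness and a uniform $y\in Y$ gives $(Q+1)/|Y|\ge2/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
We decide whether a graph on $\{1,\dots,k\}$ has an independent set of size $s$, where $2\le s\le k$. Let the states be the vertices, with the uniform prior, and let $u_s$ be the indicator of
\[
P:=\{q:\ q[a]\le1/s\text{ for each vertex }a,\quad q[a]+q[b]\le1/s\text{ for each edge }ab\}.
\]
Set $\epsilon:=1/(10k^2)$. Bound the expected entropy $H(q)$ by a rational $c$ with $0\le c-\frac sk\ln s\le\epsilon$. Full revelation is valid.

If an independent set of size $s$ exists, pool its vertices and reveal every other state. This scheme is valid and earns $s/k$. So the algorithm returns utility at least $s/k-\epsilon$.

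Otherwise, take any $q\in P$. The vertices with $q[a]>1/(2s)$ form an independent set, so their total mass is at most $1-1/s$. It follows that $H(q)\ge\ln s+(\ln2)/s$. A scheme of utility $w$ that violates the constraint by at most $\epsilon$ therefore has $w(\ln s+(\ln2)/s)\le\frac sk\ln s+2\epsilon$. Hence
\[
\frac sk-w\ge\frac{(\ln2)/k-2\epsilon}{\ln s+(\ln2)/s}\ge\frac1{2k^2}>\epsilon.
\]
The utility of the output thus distinguishes the two cases in polynomial time.
\end{proof}

\section{Proof of Theorem~\ref{thm:gap}, Part 2}\label{app:gap}
\begin{proof}
It suffices to use $n$ states and $n-1$ constraints. Further constraints can be trivial, and further states can be obtained by splitting one state into copies that all the functions treat alike.

Call $d\in(\Z_{\ge0}\cup\{\infty\})^n$ a \emph{profile} if $\sum_i2^{-d_i}=1$, and let $A(d):=\{i:d_i<\infty\}$. By Kraft's theorem, the finite entries of a profile are the leaf depths of a full binary tree, and every such tree with at most $n$ leaves arises in this way. In particular, there are finitely many profiles. Define
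\[
a^d_i:=\begin{cases}M^{-d_i},&i\in A(d),\\-nM^{n-|A(d)|},&i\notin A(d),\end{cases}
\qquad u_s(q):=\max_d\,\langle a^d,q\rangle.
\]
This function is convex and piecewise linear. It is positive, since $a^d>0$ when $|A(d)|=n$.

We claim that for any profiles $d,d'$, some profile $d''$ has $Ma^{d''}\ge\max\{a^d,a^{d'}\}$ in every coordinate. Put $b_i:=1+\min\{d_i,d'_i\}$. If $A(d)$ and $A(d')$ are disjoint, then $b$ is a profile, and we take $d''=b$. The inequality is immediate on $A(b)$. Outside $A(b)$, it holds because $|A(b)|$ exceeds both $|A(d)|$ and $|A(d')|$.

If $A(d)$ and $A(d')$ intersect, then $\sum_i2^{-b_i}<1$. Replace the infinite entries of $b$ by integers so large that the sum stays below $1$. By Kraft's theorem, some binary tree has $n$ leaves at these depths. Contracting its nodes with one child gives a profile $d''\le b$ with all entries finite. Then $a^{d''}$ is positive and $a^{d''}_i\ge M^{-b_i}$ whenever $b_i<\infty$, which proves the claim.

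For $x,y\ge0$, choose maximizing profiles $d$ and $d'$. The claim gives
\[
\tilde u_s(x)+\tilde u_s(y)=\langle a^d,x\rangle+\langle a^{d'},y\rangle\le M\langle a^{d''},x+y\rangle\le M\tilde u_s(x+y).
\]
So $u_s$ satisfies Assumption~\ref{as:jensen}.

Let $p$ be uniform, and take $f_i(q):=q[i]$ and $c_i:=1/n$ for $1\le i<n$. We have $u_s\le1$, and the profiles with a single leaf show that $u_s=1$ at each point mass. Full revelation meets the ex ante constraints, so the ex ante optimum is $1$.

Under the ex post constraints, $q[i]$ is at most $1/n$ and has mean $1/n$ for each $i<n$. This forces $q=p$. A profile with $|A(d)|<n$ has $\langle a^d,p\rangle<0$. Hence the ex post optimum is $u_s(p)=s_M(n)/n$, which equals $1/\Gamma_M(n)$ by Lemma~\ref{lem:jensen}.
\end{proof}

\end{document}
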